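# Large Cantor cubes can be pseudoradial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šapirovskiĭ asked whether ZFC proves that the Cantor cube of weight $\aleph_2$ is not pseudoradial. We show, without large cardinals, that it does not. From infinitely many supercompact cardinals we obtain a model in which every compact Hausdorff space of weight at most $\aleph_{\omega+1}$ is pseudoradial.

## 1. Introduction

A subset of a space is *radially closed* if it contains the limits of all its convergent well-ordered sequences. The *radial closure* of a set is its least radially closed superset. A space is *pseudoradial* if every radially closed set is closed. We write $D=\{0,1\}$, so $D^\theta$ is a Cantor cube and $2^\theta$ is a cardinal.

Arhangel'skiĭ, Isler and Tironi [2] asked whether every space embeds in a pseudoradial space. Sleziak [12] answered this by proving that all powers of the Sierpiński space are pseudoradial, and he also obtained the $T_1$ version. For Hausdorff extensions, Cantor cubes take the place of Sierpiński cubes. For an infinite cardinal $\theta$, the following are equivalent:

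1. $D^\theta$ is pseudoradial.
2. Every compact Hausdorff space of weight at most $\theta$ is pseudoradial.
3. Every Tychonoff space of weight at most $\theta$ embeds in a Hausdorff pseudoradial space.

Indeed, pseudoradiality passes to closed subspaces and quotients, and every space in (2) is a quotient of a closed subspace of $D^\theta$. For (2)⇒(3), use $[0,1]^\theta$. For (3)⇒(1), note that $D^\theta$ is closed in every Hausdorff space containing it.

**Previous results.** Let $\mathfrak{pse}$ be the least $\theta$ for which these statements fail [3]. Compact Hausdorff pseudoradial spaces are sequentially compact, so $\mathfrak{pse}\le\mathfrak s\le\mathfrak c$. The best positive result was that $D^{\omega_1}$ is pseudoradial if and only if $\mathfrak s>\omega_1$; see [3].

Juhász and Szentmiklóssy [9] proved that if $\mathfrak c\le\aleph_2$, then every compact, sequentially compact Hausdorff space is pseudoradial. They also proved that $D^\theta$ is not pseudoradial if the club filter on $\omega_1$ has character $\theta$. Hence even $\mathrm{MA}+\mathfrak c=\aleph_3$ does not imply that $D^{\omega_2}$ is pseudoradial. Barriga-Acosta and Dow [3, Question 1.1] record the following as open.

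> **Problem (Šapirovskiĭ).** Is it true in ZFC that $D^{\omega_2}$ is not pseudoradial?

The statement in the problem, $\mathfrak{pse}\le\aleph_2$, is the hypothesis of several theorems. Under it, Bella, Dow and Tironi [5] showed that a compact Hausdorff space is pseudoradial whenever its closed separable subspaces are. It is also the hypothesis of the product theorem in [3].

**New results.** We answer the problem negatively.

**Theorem A.** *If ZFC is consistent, then so is ZFC $+\ \mathfrak p=\mathfrak c=\aleph_3\ +$ "$D^{\omega_2}$ is pseudoradial".*

Together with [9], this shows that the pseudoradiality of $D^{\omega_2}$ is independent of ZFC, and even of ZFC $+\ \mathfrak p=\mathfrak c=\aleph_3$. With large cardinals we can go past all the $\aleph_n$ at once.

**Theorem B.** *If ZFC with infinitely many supercompact cardinals is consistent, then so is ZFC $+\ \mathfrak c=\aleph_{\omega+2}\ +$ "$D^{\aleph_{\omega+1}}$ is pseudoradial".*

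In these models $\mathfrak{pse}$ equals $\aleph_3$ and $\aleph_{\omega+2}$, respectively.

The difficulty is that convergent sequences of different lengths are needed simultaneously. The natural forcing that adds convergent $\omega_1$-sequences requires CH, whereas sequential compactness of the cube requires a large continuum. We add the long sequences first. We then show that, after suitable further forcing, they can be converted into convergent sequences for the new subsets of the cube.

## 2. Preliminaries

A *cluster point* of $f:\lambda\to D^J$, for $\lambda$ infinite and regular, is a member of $\bigcap_{\beta<\lambda}\overline{f[\lambda\setminus\beta]}$. The first lemma is a form of a standard argument; compare [9].

**Lemma 1.** *Suppose that for every infinite regular $\lambda<\theta$, every $f:\lambda\to D^\theta$ has a cluster point in the radial closure of its range. Then $D^\theta$ is pseudoradial.*

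*Proof.* Let $A$ be radially closed and $z\in\overline A$. We show by induction on $|E|$ that for every $E\subseteq\theta$, some point of $A$ agrees with $z$ on $E$. This is clear for finite $E$.

Let $E$ be infinite. If $|E|=\theta$, we may assume $E=\theta$. Write $E$ as an increasing union of smaller sets $E_\beta$, $\beta<\lambda=\operatorname{cf}|E|$. Choose $a_\beta\in A$ agreeing with $z$ on $E_\beta$. If $\lambda<\theta$, this sequence has a cluster point in $A$, which agrees with $z$ on $E$. If $\lambda=\theta$, the sequence converges to $z$, so $z\in A$. ∎

We say that $f:\lambda\to D^J$ has *tail coordinates* if for each $\beta<\lambda$ there is $\zeta_\beta\in J$ with $f(\gamma)(\zeta_\beta)=1\iff\gamma\ge\beta$. A point of $\overline{\operatorname{ran}f}$ is then a cluster point exactly when it is $1$ at every $\zeta_\beta$. When looking for cluster points we may add such coordinates and project back afterwards.

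If $f$ belongs to an extension by a complete Boolean algebra with generic filter $G$, we represent it by a ground-model matrix $b(\gamma,\zeta)$ such that
$$f(\gamma)(\zeta)=1\iff b(\gamma,\zeta)\in G.$$
At tail coordinates we always take the entries to be $0$ or $1$. We write $b^1=b$ and $b^0=\neg b$.

We use two classical tools.

- **Sikorski's extension theorems.** A homomorphism from a subalgebra into a complete Boolean algebra extends to the whole algebra. Homomorphisms $r,h$ on two subalgebras have a common extension to the algebra they generate if $a\wedge d=0$ always implies $r(a)\wedge h(d)=0$. A homomorphism $r$ extends to one further generator $d$ with value $v$ if, for all $a\in\operatorname{dom}r$, $a\le d$ implies $r(a)\le v$ and $a\le\neg d$ implies $r(a)\le\neg v$.
- **The Engelking–Karłowicz theorem [7].** Suppose $\mu^{<\mu}=\mu$. In a product of at most $2^\mu$ nonempty sets of size at most $\mu$, there are at most $\mu$ elements such that every partial choice function of size less than $\mu$ is extended by one of them.

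The terms "$\mu$-closed" and "$\mu$-complete" refer to fewer than $\mu$ objects. A family has the *$\mu$-intersection property* if any fewer than $\mu$ of its members have nonempty intersection. Consider the following principle.

> $\mathrm{Diag}(\mu,\theta)$: for every family $\mathcal A$ of at most $\theta$ subsets of $\mu$ with the $\mu$-intersection property, there is a $\mu$-sequence that is eventually in each member of $\mathcal A$.

We force it by the usual generalized Mathias iteration; compare [4]. For $\mu=\omega$, part (b) below is a known fact about $\sigma$-centered iterations [13].

**Lemma 2.** *Suppose $\mu^{<\mu}=\mu<\theta\le2^\mu$ and $2^\theta=\theta^+$. There is an iteration $P(\mu,\theta)$ of length $\theta^+$, with supports of size less than $\mu$, such that:*

*(a) it is $\mu$-directed closed and $\mu^+$-cc, and has a dense subset of size at most $\theta^+$;*

*(b) each proper initial segment $P_\alpha$ has a dense subset $\bigcup_{t<\mu}F_t$, where any fewer than $\mu$ members of one $F_t$ have a common lower bound;*

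*(c) it forces $\mathrm{Diag}(\mu,\theta)$.*

*Proof.* For $\mathcal A$ as in $\mathrm{Diag}(\mu,\theta)$, use conditions $(a,A)$, where the *stem* $a$ belongs to $\mu^{<\mu}$ and $A\subseteq\mu$ is an intersection of fewer than $\mu$ members of $\mathcal A$. To strengthen a condition, lengthen $a$ by terms from $A$ and shrink $A$. This forcing adds the required sequence. It is $\mu$-directed closed: take the union of the stems and the intersection of the second coordinates. Hence any iteration of such forcings with supports of size less than $\mu$ is $\mu$-directed closed.

Conditions all of whose stems are check names are dense. For $\mu=\omega$, this follows by induction on the length of the iteration. For $\mu>\omega$, take the coordinatewise infimum of a descending $\omega$-sequence in which each condition decides the stems of its predecessor.

For $\alpha<\theta^+$, the Engelking–Karłowicz theorem gives functions $h_t:\alpha\to\mu^{<\mu}$, $t<\mu$, that together extend all partial functions of size less than $\mu$. Let $F_t$ consist of the conditions whose stems agree with $h_t$ on their support. This proves (b).

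Any $\mu^+$ conditions lie in one $P_\alpha$, so the iteration is $\mu^+$-cc. Thus every family of at most $\theta$ subsets of $\mu$ appears at an intermediate stage. Since $(\theta^+)^\theta=\theta^+$, counting nice names gives the size bound, and the usual bookkeeping gives (c). ∎

Note that $\mathrm{Diag}(\omega,\theta)$ implies $\mathfrak p>\theta$. It also implies that every $y\in\overline{\{x_k:k<\omega\}}\subseteq D^\theta$ is the limit of an $\omega$-sequence of points $x_k$. To see this, apply it to the sets $\{k:x_k(\zeta)=y(\zeta)\}$.

## 3. Proof of Theorem A

We shall obtain and preserve the following statement.

> $(\star)$ For every $f:\omega_1\to D^J$ with $|J|\le\omega_2$, some cluster point of $f$ is the limit of a sequence $\langle y_\beta:\beta<\omega_1\rangle$ in which each $y_\beta$ lies in the closure of a countable subset of $\operatorname{ran}f$.

The main step is to obtain $(\star)$ together with $\mathfrak c=\aleph_2$.

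### 3.1. Retractions onto the Cohen algebra

Let $\mathbb A$ be the completion of $\operatorname{Fn}(\omega_2,2)$, with independent generators $c_\xi$, $\xi<\omega_2$. Each element is a join of countably many conditions, so it has a countable support. For $\eta\le\omega_2$, let $\mathbb A_\eta$ be the complete subalgebra generated by $\{c_\xi:\xi<\eta\}$.

For a nonempty set $I$ of size at most $\omega_1$, consider the product algebra
$$\mathbb A^I=\bigcup_{\eta<\omega_2}\mathbb A_\eta^I,$$
and identify $\mathbb A$ with the constant functions. Let $\operatorname{pr}_\eta(d)$ be the least element of $\mathbb A^I_\eta$ above $d$. It is computed coordinatewise, by restricting conditions to $\eta$.

A *filtered retraction on $I$* is a homomorphism $r:\mathbb A^I\to\mathbb A$ that fixes the constants and maps $\mathbb A^I_\eta$ into $\mathbb A_\eta$ for every $\eta$.

To fix the constants, it suffices to fix every $c_\xi$. For then $r$ fixes every condition, so $r(b)\ge b$ for all $b\in\mathbb A$, and taking complements gives equality.

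**Lemma 3.** *Let $\mathbb E\subseteq\mathbb A^I$ be a subalgebra closed under every $\operatorname{pr}_\eta$. Let $h:\mathbb E\to\mathbb A$ be a homomorphism mapping $\mathbb E\cap\mathbb A^I_\eta$ into $\mathbb A_\eta$ for every $\eta$. Suppose that for each $\xi<\omega_2$, either*

*(i) $c_\xi\in\mathbb E$ and $h(c_\xi)=c_\xi$, or*

*(ii) $\mathbb E\cap\mathbb A^I_{\xi+1}\subseteq\mathbb A^I_\xi$.*

*Then $h$ extends to a filtered retraction.*

*Proof.* We construct increasing homomorphisms $r_\eta:\mathbb A^I_\eta\to\mathbb A_\eta$ that agree with $h$ and fix $c_\xi$ for $\xi<\eta$.

At stage $\eta$, the union of the earlier maps is compatible with $h\restriction(\mathbb E\cap\mathbb A_\eta^I)$. Indeed, suppose $\xi<\eta$, $a\in\mathbb A_\xi^I$, $d\in\mathbb E$ and $a\wedge d=0$. Then $a\wedge\operatorname{pr}_\xi d=0$, so
$$r_\xi(a)\wedge h(d)\le r_\xi(a)\wedge h(\operatorname{pr}_\xi d)=r_\xi(a\wedge\operatorname{pr}_\xi d)=0.$$
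Take their common extension.

If $\eta=\xi+1$ and (ii) holds, this extension is just $r_\xi$. No nonzero element of $\mathbb A_\xi^I$ lies below $c_\xi$ or $\neg c_\xi$, so in this case we may also send $c_\xi$ to itself.

Finally, extend to $\mathbb A_\eta^I$ using the completeness of $\mathbb A_\eta$. The union of the maps $r_\eta$ is as required. ∎

**Lemma 4.** *Let $p$ be a filtered retraction on $\omega_1$, and let $S\subseteq\mathbb A^{\omega_1}$ be countable. There are an infinite $\delta<\omega_1$ and a filtered retraction $r$ on $\delta$ such that $r(W\restriction\delta)=p(W)$ for all $W\in S$.*

*Proof.* Take a countable $N\prec H(\chi)$ containing $\mathbb A$, its sequence of generators, $p$ and $S$. Put $\delta=N\cap\omega_1$. By elementarity, restriction to $\delta$ is injective on $\mathbb A^{\omega_1}\cap N$. Let $\mathbb E$ be its image, and put $h(W\restriction\delta)=p(W)$. We check the hypotheses of Lemma 3.

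For $\eta<\omega_2$, let $\eta'\le\omega_2$ be the least ordinal in $N$ that is at least $\eta$. If $W\in\mathbb A^{\omega_1}\cap N$ and $\gamma<\delta$, then $W(\gamma)$ has a support contained in $N$. Hence
$$\operatorname{pr}_\eta(W\restriction\delta)=(\operatorname{pr}_{\eta'}W)\restriction\delta\in\mathbb E. \tag{1}$$

If $W\restriction\delta\in\mathbb A_\eta^\delta$, then (1) and injectivity give $W=\operatorname{pr}_{\eta'}W$. Therefore $p(W)\in\mathbb A_{\eta'}\cap N\subseteq\mathbb A_\eta$.

If $\xi\in N$, alternative (i) holds. If $\xi\notin N$, then $\xi'=(\xi+1)'$, and (1) gives (ii). ∎

The next lemma says that $\aleph_1$ retractions suffice to approximate all of them. Its proof uses the technique of $\sigma$-filtrations; compare [10].

**Lemma 5 (CH).** *For each nonempty countable $I$ there is a set $\mathcal R_I$ of at most $\aleph_1$ filtered retractions on $I$ with the following property. For every filtered retraction $r$ on $I$ and every countable $S\subseteq\mathbb A^I$, some member of $\mathcal R_I$ agrees with $r$ on $S$.*

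*Proof.* The *level* $\ell(d)$ of $d\in\mathbb A^I$ is the least $\eta$ with $d\in\mathbb A_\eta^I$. Since $d$ has countable support, $\ell(d)$ does not have uncountable cofinality. By CH, $|\mathbb A_\eta^I|\le\aleph_1$ for $\eta<\omega_2$.

Well-order $\mathbb A^I$ first by level, giving each level order type at most $\omega_1$ and placing $c_\xi$ first in level $\xi+1$. Let $\mathbb E_d$ be the subalgebra generated by the predecessors of $d$.

We claim that for $\varepsilon\in\{0,1\}$, the ideal $\{a\in\mathbb E_d:a\le d^\varepsilon\}$ has a countable cofinal subset $L_d^\varepsilon$. If $\ell(d)=0$, then $\mathbb E_d$ itself is countable. Otherwise, let $K$ be a countable cofinal subset of $\ell(d)$. Let $\mathbb C$ be the countable algebra generated by the predecessors of $d$ on its own level.

Every element of $\mathbb E_d$ is a finite join of elements $a\wedge c$, with $c\in\mathbb C$ and $a\in\mathbb A_\xi^I$ for some $\xi\in K$. If $a\wedge c\le d^\varepsilon$, then
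$$a\wedge c\ \le\ c\wedge\neg\operatorname{pr}_\xi(c\wedge\neg d^\varepsilon)\ \le\ d^\varepsilon .$$
The middle terms belong to $\mathbb E_d$, and there are only countably many of them. Their finite joins form the required set.

Put $Y_{c_\xi}=\{c_\xi\}$, and put $Y_d=\mathbb A_{\ell(d)}$ for all other $d$. For $\varphi\in\prod_dY_d$, define a homomorphism $r_\varphi$ recursively. Given $r_\varphi$ on $\mathbb E_d$, let
$$v^\varepsilon=\bigvee r_\varphi[L_d^\varepsilon],\qquad r_\varphi(d)=(\varphi(d)\vee v^1)\wedge\neg v^0 .$$
The elements $v^0,v^1\in\mathbb A_{\ell(d)}$ are disjoint, so Sikorski's criterion permits this extension. For $d=c_\xi$, both are zero. Thus $r_\varphi$ is a filtered retraction.

Now let $r$ and $S$ be given. Enlarge $S$ to a countable set $S'$ such that, for $d\in S'$, each member of $L_d^0\cup L_d^1$ is a Boolean combination of predecessors of $d$ lying in $S'$.

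If $\varphi\restriction S'=r\restriction S'$, then $r_\varphi\restriction S'=r\restriction S'$. This follows by induction along the well-order: at $d\in S'$ the inductive hypothesis gives $v^1\le r(d)\le\neg v^0$, so the formula returns $r(d)$.

By the Engelking–Karłowicz theorem, $\aleph_1$ functions $\varphi$ suffice to extend all countable partial choice functions. Let $\mathcal R_I$ consist of the corresponding maps $r_\varphi$. ∎

### 3.2. The forcing argument

**Proposition 6.** *Assume CH and $\mathrm{Diag}(\omega_1,\omega_2)$. Then $\mathbb A$ forces $(\star)$.*

*Proof.* Let $f\in V[G]$ have tail coordinates and matrix $b(\gamma,\zeta)$. Put $W_\zeta=\langle b(\gamma,\zeta):\gamma<\omega_1\rangle\in\mathbb A^{\omega_1}$.

Work in $V$. A uniform ultrafilter on $\omega_1$ is a homomorphism $\mathbb A_0^{\omega_1}\to\mathbb A_0=\{0,1\}$. By Lemma 3 it extends to a filtered retraction $p$ on $\omega_1$. Note that $p(W_\zeta)=1$ at every tail coordinate.

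The set $\mathcal R=\{(\delta,r):\omega\le\delta<\omega_1,\ r\in\mathcal R_\delta\}$ has size $\aleph_1$. By Lemmas 4 and 5, its subsets
$$A_\zeta=\{(\delta,r)\in\mathcal R:r(W_\zeta\restriction\delta)=p(W_\zeta)\}$$
have the $\omega_1$-intersection property. Choose a sequence $\langle(\delta_\beta,r_\beta):\beta<\omega_1\rangle$ that is eventually in each $A_\zeta$.

In $V[G]$, define
$$y_\beta(\zeta)=1\iff r_\beta(W_\zeta\restriction\delta_\beta)\in G,\qquad y(\zeta)=1\iff p(W_\zeta)\in G.$$
Then $y_\beta\to y$, and $y$ is $1$ at all tail coordinates. It remains to show that $y_\beta\in\overline{f[\delta_\beta]}$.

For finite $F\subseteq J$, put $W=\bigwedge_{\zeta\in F}W_\zeta^{y_\beta(\zeta)}$. Then $r_\beta(W\restriction\delta_\beta)\in G$. Since $r_\beta$ fixes constants,
$$r_\beta(W\restriction\delta_\beta)\le\bigvee_{\gamma<\delta_\beta}W(\gamma).$$
By genericity, $W(\gamma)\in G$ for some $\gamma<\delta_\beta$. For this $\gamma$, the point $f(\gamma)$ agrees with $y_\beta$ on $F$. ∎

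**Proposition 7.** *Every $\sigma$-centered forcing preserves $(\star)$.*

*Proof.* Let $\mathbb B$ be its completion, and let $x_t$, $t<\omega$, be ultrafilters covering $\mathbb B\setminus\{0\}$. Let $f\in V[G]$ have tail coordinates and matrix $b(\gamma,\zeta)$.

In $V$, define $g:\omega_1\to D^{J\times\omega}$ by
$$g(\gamma)(\zeta,t)=1\iff b(\gamma,\zeta)\in x_t.$$
By $(\star)$, there are countable sets $I_\beta$ and points $y_\beta\in\overline{g[I_\beta]}$ converging to a cluster point $y$ of $g$.

In $V[G]$, choose an ultrafilter $Z$ on $\omega$ containing $\{t:b\in x_t\}$ for every $b\in G$. Put
$$z_\beta(\zeta)=Z\text{-}\lim_t y_\beta(\zeta,t),\qquad z(\zeta)=Z\text{-}\lim_t y(\zeta,t).$$
For each $\zeta$, the countably many coordinates $(\zeta,t)$ stabilize simultaneously. Hence $z_\beta\to z$. Also, $z$ is $1$ at all tail coordinates. It remains to show that $z_\beta\in\overline{f[I_\beta]}$.

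Otherwise there are a finite $F\subseteq J$ and $b\in G$ such that
$$b\wedge\bigwedge_{\zeta\in F}b(\gamma,\zeta)^{z_\beta(\zeta)}=0\qquad\text{for all }\gamma\in I_\beta.$$
Choose $t$ such that $b\in x_t$ and $y_\beta(\zeta,t)=z_\beta(\zeta)$ for all $\zeta\in F$. Then choose $\gamma\in I_\beta$ such that $g(\gamma)$ agrees with $y_\beta$ on $F\times\{t\}$. For this $\gamma$, the displayed meet belongs to $x_t$, a contradiction. ∎

**Proof of Theorem A.** Start with GCH and force in three steps.

1. Force with $P(\omega_1,\omega_2)$. Then CH, $\mathrm{Diag}(\omega_1,\omega_2)$ and $2^{\omega_2}=\omega_3$ hold.
2. Add $\omega_2$ Cohen reals. Now $\mathfrak c=\omega_2$ and $2^{\omega_2}=\omega_3$, and $(\star)$ holds by Proposition 6.
3. Force with $P(\omega,\omega_2)$. Now $\mathrm{Diag}(\omega,\omega_2)$ holds and $\mathfrak p=\mathfrak c=\omega_3$.

Every $f:\omega_1\to D^{\omega_2}$ in the final model appears after a proper initial segment of the third step. That segment is $\sigma$-centered by Lemma 2(b); this is why we first made $\mathfrak c=\omega_2$. Proposition 7 supplies witnesses to $(\star)$ for $f$, and they remain witnesses in the final model.

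By $\mathrm{Diag}(\omega,\omega_2)$, the closure of any countable subset of $D^{\omega_2}$ equals its radial closure. So the hypothesis of Lemma 1 holds for $\lambda=\omega$, and by $(\star)$ it holds for $\lambda=\omega_1$. Thus $D^{\omega_2}$ is pseudoradial. ∎

## 4. Proof of Theorem B

Lemma 5 depends on the Cohen algebra having only $\aleph_2$ generators. For larger cubes we instead use complete ultrafilters to control supports.

### 4.1. The model

Let $\kappa_0=\omega$, and let $\kappa_1<\kappa_2<\cdots$ be supercompact. We may assume that each $\kappa_n$, $n\ge1$, remains supercompact after any $\kappa_n$-directed closed forcing [11, 1].

Put $\kappa_\omega=\sup_n\kappa_n$ and $\theta=\kappa_\omega^+$. After a further $\theta$-directed closed forcing, we may assume $2^{\kappa_\omega}=\theta$ and $2^\theta=\theta^+$. Call this model $V$.

For $n<\omega$, write $\mu=\kappa_n$ and $\kappa=\kappa_{n+1}$. Choose abelian groups $S_\xi$, $\xi<\theta$, of size $|\xi|$ if $\mu\le\xi<\kappa$, and of size $2$ otherwise. Let $Q_n$ consist of the partial choice functions for $\langle S_\xi:\xi<\theta\rangle$ of size less than $\mu$, ordered by reverse inclusion.

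This forcing is $\mu$-directed closed and $\kappa$-cc, and has size $\theta$. It makes $\kappa=\mu^+$ and adds $\theta$ Cohen subsets of $\mu$. Lemma 2 therefore applies in its extension. Put
$$R_n=Q_n*\dot P(\kappa_n,\theta).$$
Then $R_n$ is $\kappa_n$-directed closed and $\kappa_{n+1}$-cc.

Let $\langle G_n:n<\omega\rangle$ be generic for the full-support product $\prod_nR_n$, and put
$$M_n=V[\langle G_k:k\ge n\rangle].$$
The final model is $M_0$.

We use Easton's lemma (see [6, 8]): if $R$ is $\kappa$-cc and $T$ is $\kappa$-closed, then $R$ remains $\kappa$-cc after forcing with $T$, and $T$ adds no sequences of ordinals of length less than $\kappa$ over the extension by $R$. It follows that:

- $M_n=M_{n+1}[G_n]$ is a $\kappa_{n+1}$-cc extension of $M_{n+1}$, and $\operatorname{RO}(R_n)^V$ is still complete in $M_{n+1}$;
- $M_n$ and $V[G_n]$ have the same subsets of $\kappa_n$.

Hence $\kappa_n=\aleph_n$ in $M_0$. The cofinality of $\theta$ cannot drop below any $\kappa_n$, because $M_0$ is obtained by a $\kappa_n$-closed forcing followed by a $\kappa_n$-cc forcing. So $\theta=\aleph_{\omega+1}$ in $M_0$.

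The full product is $\theta^+$-cc. Otherwise, colour each pair in an antichain of size $\theta^+$ by a coordinate of incompatibility. The Erdős–Rado relation $(2^{\kappa_\omega})^+\to(\kappa_\omega^+)^2_\omega$ then contradicts the chain condition of some $R_n$. Thus $\theta^+=\aleph_{\omega+2}$ in $M_0$. All reals lie in $V[G_0]$, so $\mathfrak c\le\theta^+$.

Let $\mathcal U_n$ be the set of $\kappa_n$-complete ultrafilters on $\kappa_n$ in $V[G_n]$, including the principal ones. They remain $\kappa_n$-complete ultrafilters in $M_n$. For $n\ge1$, one of them is normal. In $M_n$ we have:

> $(*)$ If $U\in\mathcal U_n$ and $\mathcal A\subseteq U$ has size at most $\theta$, then some $\kappa_n$-sequence is eventually in each member of $\mathcal A$.

To see this, choose $R_n$-names for the members of $\mathcal A$. By the $\theta^+$-cc, they are covered by a set of $\theta$ names in $V$. Hence $\mathcal A$ is contained in a subfamily of $U$ of size at most $\theta$ in $V[G_n]$. Apply $\mathrm{Diag}(\kappa_n,\theta)$ there.

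### 4.2. Representing one factor by sets

Fix $n$, and write $\mu=\kappa_n$, $\kappa=\kappa_{n+1}$, $Q=Q_n$ and $G=G_n$. In $V$, let $\Lambda$ be the set of inaccessible cardinals in $(\mu,\kappa)$. Put
$$\Gamma=\Big\{s\in\prod_{\xi<\theta}S_\xi:|\{\xi:s(\xi)\ne0\}|<\mu\Big\},\qquad\Sigma=\Gamma\times\mu.$$
Then $|\Sigma|=\theta$.

A set $E\subseteq\theta$ *supports* a function $w$ on $\Sigma$ if $w(s,t)=w(s',t)$ whenever $s\restriction E=s'\restriction E$. We identify subsets of $\Sigma$ with their characteristic functions. Let $\Sigma_E$ be the set of pairs $(s,t)$ such that $s$ vanishes outside $E$. If $|E|<\kappa$, then $|\Sigma_E|<\kappa$.

Fix $\alpha<\theta^+$, and let $\mathbb B=\operatorname{RO}(Q*\dot P_\alpha)$, where $P_\alpha$ is the initial segment of $P(\mu,\theta)$. For a $\mu$-sequence of sets, $\liminf$ denotes the set of points that belong to all but fewer than $\mu$ terms.

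**Lemma 8.** *In $V$ there are $\mu$-complete homomorphisms $e_\delta:\mathbb B\to\mathcal P(\Sigma)$ and increasing $\mu$-complete subalgebras $\mathbb B_\delta$ with union $\mathbb B$, for $\delta\in\Lambda$, and in $V[G]$ there is an ultrafilter $Z$ on $\Sigma$, with the following properties.*

*(a) Each $e_\delta(b)$ has a support of size less than $\delta$.*

*(b) For every strictly increasing sequence $\langle\delta_i:i<\mu\rangle\in V$ in $\Lambda$, there is $U\in\mathcal U_n$ such that, for all $\langle a_i:i<\mu\rangle\in V\cap\prod_i\mathbb B_{\delta_{i+1}}$,*
$$\liminf_i e_{\delta_i}(a_i)\in Z\quad\Longrightarrow\quad\{i:a_i\in G\}\in U.$$

*Proof.* In $V$ and in each of its $\mu$-directed closed extensions, $\mu$ is either $\omega$ or strongly compact. In these models, every family of sets with the $\mu$-intersection property extends to a $\mu$-complete ultrafilter.

The same holds for a subfamily of $\operatorname{RO}(P)$, where $P$ is $\mu$-closed, provided any fewer than $\mu$ of its members have nonzero meet. Regard its members as regular open subsets of $P$, adjoin all dense open sets, and extend to a $\mu$-complete ultrafilter on the set $P$. This also works for $\operatorname{RO}(P)^V$ in a $\mu$-directed closed extension, using the dense open sets of $V$.

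Put $\mathbb A=\operatorname{RO}(Q)$. For $\delta\in\Lambda$, let $\mathbb A_\delta$ be the complete subalgebra generated by the conditions with domain disjoint from $[\delta,\kappa)$. It is $\delta$-cc by the $\Delta$-system lemma, and $\mathbb A=\bigcup_\delta\mathbb A_\delta$. We construct three kinds of $\mu$-complete homomorphisms.

*Maps $\rho_t:\mathbb B\to\mathbb A$, for $t<\mu$.* In the extension by $Q$, extend the set $F_t$ of Lemma 2(b) to a $\mu$-complete ultrafilter $\dot x_t$ on $\operatorname{RO}(P_\alpha)$. Regard $b\in\mathbb B$ as a $Q$-name for an element of that algebra, and put $\rho_t(b)=[\![b\in\dot x_t]\!]$. Since $\bigcup_tF_t$ is dense, $b>0$ implies $\rho_t(b)>0$ for some $t$.

*Retractions $\pi_\delta:\mathbb A\to\mathbb A_\delta$.* In the extension by $\mathbb A_\delta$, extend the generic filter to a $\mu$-complete ultrafilter $\dot u_\delta$ on the ground-model algebra $\mathbb A$. Put $\pi_\delta(a)=[\![a\in\dot u_\delta]\!]$. This map fixes $\mathbb A_\delta$.

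*A map $e:\mathbb A\to\mathcal P(\Gamma)$.* The group $\Gamma$ acts by translation on $Q$, and hence on $\mathbb A$. Choose a $\mu$-complete ultrafilter $u$ on $\mathbb A$ containing all identically zero conditions. Put $e(a)=\{s:a-s\in u\}$. For $q\in Q$ we have $e(q)=\{s:q\subseteq s\}$. If $a$ is a join of conditions with domains contained in $E$, then membership of $s$ in $e(a)$ depends only on $s\restriction E$.

Now define
$$e_\delta(b)=\{(s,t):s\in e(\pi_\delta\rho_t(b))\},\qquad
\mathbb B_\delta=\{b:\rho_t(b)\in\mathbb A_\delta\text{ for all }t<\mu\}.$$
The algebras $\mathbb B_\delta$ cover $\mathbb B$ because $\mu<\kappa$. Part (a) follows from the $\delta$-cc of $\mathbb A_\delta$ and $\mu<\delta$.

For $b\in\mathbb B$, let
$$O(b)=\{(s,t):\text{some condition }q\subseteq s\text{ satisfies }q\le\rho_t(b)\}.$$
This set increases with $b$ and is nonempty when $b>0$. Since $R_n$ is $\mu$-closed, the sets $O(b)$, $b\in G\cap\mathbb B$, have the $\mu$-intersection property in $V[G]$. Let $Z\in V[G]$ be a $\mu$-complete ultrafilter containing them.

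For (b), it suffices to show in $V[G]$ that the sets $\{i:a_i\in G\}$ required to be in $U$ have the $\mu$-intersection property. Any collection of fewer than $\mu$ sequences satisfying the premise belongs to $V$, and their coordinatewise meet again satisfies the premise. So we need only show, for one such sequence, that some $a_i$ lies in $G$.

Suppose not. Then $b=\neg\bigvee_i a_i\in G$. Choose
$$(s,t)\in O(b)\cap\liminf_i e_{\delta_i}(a_i),$$
and choose a condition $q\subseteq s$ with $q\le\rho_t(b)$. Since $|q|<\mu$, there is $i$ such that $(s,t)\in e_{\delta_i}(a_i)$ and $\operatorname{dom}q$ misses $[\delta_i,\delta_{i+1})$.

Let $q'$ be obtained from $q$ by deleting its coordinates in $[\delta_{i+1},\kappa)$. We have $q\wedge\rho_t(a_i)=0$ and $\rho_t(a_i)\in\mathbb A_{\delta_{i+1}}$, so $q'\wedge\rho_t(a_i)=0$. By the choice of $i$, we have $q'\in\mathbb A_{\delta_i}$. Applying $\pi_{\delta_i}$ gives
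$$q'\wedge\pi_{\delta_i}\rho_t(a_i)=0.$$
But $s$ belongs to the images of both factors under $e$, a contradiction. ∎

### 4.3. Passing from $M_{n+1}$ to $M_n$

For $f:\lambda\to D^J$ in $M_n$, define $H_n(f)$ in $M_n$ as follows. Start with all points
$$U\text{-}\lim_{i<\kappa_n}f(\gamma_i),\qquad U\in\mathcal U_n,\quad\gamma_i<\lambda.$$
Then close, by transfinite iteration, under limits of convergent sequences of regular length greater than $\kappa_n$.

By induction along this construction, every $y\in H_n(f)$ has the following property:

> $(\dagger)$ On any set of fewer than $\kappa_n$ coordinates, $y$ agrees with some $f(\gamma)$.

For $n\le m$, let $C(n,m)$ be the statement that, in $M_n$, every $f:\kappa_m\to D^J$ with $|J|\le\theta$ has a cluster point in $H_n(f)$. The statement $C(m,m)$ is true: take the limit along a uniform member of $\mathcal U_m$.

**Proposition 9.** *If $n<m$, then $C(n+1,m)$ implies $C(n,m)$.*

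*Proof.* Keep the notation of §4.2, and put $M=M_{n+1}$ and $\lambda=\kappa_m$. Let $f:\lambda\to D^\theta$ belong to $M[G]$ and have tail coordinates. By the chain condition and the regularity of $\theta^+$, its matrix $\langle b(\gamma,\zeta)\rangle\in M$ has all its entries in one algebra $\mathbb B=\operatorname{RO}(Q*\dot P_\alpha)^V$.

Apply Lemma 8 to $\mathbb B$. Extend $Z$ to an arbitrary ultrafilter $\bar Z$ on $\Sigma$ in $M[G]$. Fix a normal $N\in\mathcal U_{n+1}$. It contains $\Lambda$.

**An auxiliary sequence in $M$.** Choose a nonempty support $E(\gamma,\zeta,\delta)$ of size less than $\delta$ for $e_\delta(b(\gamma,\zeta))$. Enumerate it, with repetitions, as $\langle\xi(\gamma,\zeta,\delta,k):k<\delta\rangle$. Since $2^\kappa\ge\theta$ in $M$, there is a family $\mathcal S$ of $\kappa$ subsets of $\theta$ that separates points.

Let $J'$ consist of the following subsets of $\lambda$:
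$$X(\zeta,\delta,\sigma)=\{\gamma:\sigma\in e_\delta(b(\gamma,\zeta))\},$$
$$Y(\zeta,\delta,k,A)=\{\gamma:\xi(\gamma,\zeta,\delta,k)\in A\}.$$
Here $\zeta<\theta$, $\delta\in\Lambda$, $\sigma\in\Sigma$ and $k<\delta$, and $A\subseteq\theta$ is a singleton or a member of $\mathcal S$. Thus $|J'|\le\theta$. Define $g:\lambda\to D^{J'}$ by $g(\gamma)(X)=1\iff\gamma\in X$.

For $y\in D^{J'}\cap M$, define $\Phi(y)\in D^\theta$ in $M[G]$ by
$$\Phi(y)(\zeta)=\bar Z\text{-}\lim_\sigma\ N\text{-}\lim_\delta\ y(X(\zeta,\delta,\sigma)).$$
We shall prove that
$$\Phi[H_{n+1}(g)]\subseteq H_n(f). \tag{2}$$

This suffices. By $C(n+1,m)$, there is a cluster point $y\in H_{n+1}(g)$ of $g$. At a tail coordinate $\zeta_\beta$, every $X(\zeta_\beta,\delta,\sigma)$ equals $\lambda\setminus\beta$, so $\Phi(y)(\zeta_\beta)=1$. By (2) and $(\dagger)$, $\Phi(y)$ is then a cluster point of $f$ in $H_n(f)$.

Inclusion (2) follows from the next two claims, by induction on the stage at which a point enters $H_{n+1}(g)$. Note that regular cardinals $\ge\kappa$ of $M$ remain regular in $M[G]$.

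**Claim 1.** *Suppose that in $M$ a sequence $\langle y_\beta:\beta<\tau\rangle$ in $H_{n+1}(g)$ converges to $y$, where $\tau>\kappa$ is regular. Then $\Phi(y_\beta)\to\Phi(y)$.*

Work in $M$. Fix $\zeta$ and $\delta$, and omit them from the notation. Put
$$K_\beta=\{\xi:y_\beta(Y(k,\{\xi\}))=1\text{ for some }k<\delta\}.$$

We first show that $K_\beta$ supports the function $\sigma\mapsto y_\beta(X(\sigma))$. Suppose $s,s'\in\Gamma$ agree on $K_\beta$. Let $\Delta$ be the set where they differ, so $|\Delta|<\mu$. By $(\dagger)$, some $g(\gamma)$ agrees with $y_\beta$ at $X(s,t)$, at $X(s',t)$, and at all $Y(k,\{\xi\})$ with $k<\delta$ and $\xi\in\Delta$. Then $E(\gamma)$ misses $\Delta$. Hence $y_\beta(X(s,t))=y_\beta(X(s',t))$.

Since $\tau>\kappa$ is regular, beyond some $\beta_0$ the points $y_\beta$ agree at all $Y(k,A)$ with $k<\delta$ and $A\in\mathcal S$. If $y_\beta(Y(k,\{\xi\}))=1$, then $(\dagger)$ gives
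$$y_\beta(Y(k,A))=1\iff\xi\in A.$$
As $\mathcal S$ separates points, each $k$ contributes at most one element to $K=\bigcup_{\beta\ge\beta_0}K_\beta$. Thus $|K|\le\delta$.

For $\beta\ge\beta_0$, the function $\sigma\mapsto y_\beta(X(\sigma))$ is therefore determined by its values on $\Sigma_K$, a set of size less than $\kappa$. So these functions are eventually equal to one another, and hence to their pointwise limit $\sigma\mapsto y(X(\sigma))$.

For fixed $\zeta$ there are only $\kappa$ values of $\delta$, so this equality eventually holds for all of them simultaneously. From then on, $\Phi(y_\beta)(\zeta)=\Phi(y)(\zeta)$. This proves Claim 1.

**Claim 2.** *If $y=U\text{-}\lim_{j<\kappa}g(\gamma_j)$ in $M$, where $U\in\mathcal U_{n+1}$, then $\Phi(y)\in H_n(f)$.*

Work first in $M$. Let $N\otimes U$ be the ultrafilter on $\Lambda\times\kappa$ given by the iterated limit $N\text{-}\lim_\delta U\text{-}\lim_j$. Up to a bijection it belongs to $\mathcal U_{n+1}$. For $v=(\delta,j)$, put
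$$b_\zeta(v)=b(\gamma_j,\zeta),\qquad c_\zeta(v)=e_\delta(b_\zeta(v)),\qquad E_\zeta(v)=E(\gamma_j,\zeta,\delta).$$
Let $w_\zeta\in D^\Sigma$ be the pointwise $(N\otimes U)$-limit of $c_\zeta(v)$. Then
$$\Phi(y)(\zeta)=\bar Z\text{-}\lim_\sigma w_\zeta(\sigma).$$

For fixed $\zeta$ and $\delta$, the cardinal $|E_\zeta(\delta,j)|<\delta$ is constant for $U$-almost all $j$. By normality of $N$, it follows that $|E_\zeta(v)|$ is $(N\otimes U)$-almost everywhere equal to one cardinal below $\kappa$. By $\kappa$-completeness, the set
$$K_\zeta=\{\xi:\xi\in E_\zeta(v)\text{ for almost all }v\}$$
has at most that size.

Apply $(*)$ to obtain a sequence $v_i=(\delta_i,j_i)$, $i<\kappa$, such that:

- $\delta_i$ tends to $\kappa$;
- for every $\zeta$, the functions $c_\zeta(v_i)$ converge pointwise to $w_\zeta$;
- for every $\zeta$ and every $\xi\notin K_\zeta$, eventually $\xi\notin E_\zeta(v_i)$.

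These requirements involve only $\theta$ members of $N\otimes U$.

The sets $E_\zeta(v_i)$ and $\Sigma_{K_\zeta}$ have size less than $\kappa$. Hence for each $\zeta$ there is a club of indices $l<\kappa$ such that, for all $i<l$,
$$E_\zeta(v_i)\cap E_\zeta(v_l)\subseteq K_\zeta,\qquad b_\zeta(v_i)\in\mathbb B_{\delta_l},\qquad c_\zeta(v_l)\restriction\Sigma_{K_\zeta}=w_\zeta\restriction\Sigma_{K_\zeta}. \tag{3}$$

All these clubs belong to $N$. Apply $(*)$ to them and to the tails of $\kappa$, and pass to a subsequence. We may then assume that the $\delta_i$ strictly increase, and that for each $\zeta$ there is $h(\zeta)<\kappa$ such that (3) holds whenever $l\ge h(\zeta)$ and $i<l$. We take $h(\zeta)>0$.

The convergence is now uniform in the following sense:
$$\text{for every }\sigma\in\Sigma,\quad c_\zeta(v_l)(\sigma)=w_\zeta(\sigma)\ \text{ for all but fewer than }\mu\text{ indices }l\ge h(\zeta). \tag{4}$$
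Indeed, let $\sigma=(s,t)$. Let $\sigma'\in\Sigma_{K_\zeta}$ be obtained by setting $s$ to zero outside $K_\zeta$. The sets $E_\zeta(v_l)\setminus K_\zeta$, $l\ge h(\zeta)$, are pairwise disjoint, so $s$ vanishes on all but fewer than $\mu$ of them. Whenever it does,
$$c_\zeta(v_l)(\sigma)=c_\zeta(v_l)(\sigma')=w_\zeta(\sigma').$$
By pointwise convergence, this common value is $w_\zeta(\sigma)$. This proves (4).

For $\beta<\kappa$, the sequence $\langle\delta_{\beta+i}:i<\mu\rangle$ belongs to $V$, since $M$ is a $\kappa$-closed extension. In $M[G]$, choose $U_\beta\in\mathcal U_n$ for this sequence by Lemma 8(b), and put
$$z_\beta=U_\beta\text{-}\lim_{i<\mu}f(\gamma_{j_{\beta+i}})\in H_n(f).$$
We show that $z_\beta\to\Phi(y)$.

Fix $\zeta$ and $\beta\ge h(\zeta)$. Put $\varepsilon=\Phi(y)(\zeta)$ and $a_i=b_\zeta(v_{\beta+i})^\varepsilon$. The sequence $\langle a_i:i<\mu\rangle$ belongs to $V$, and $a_i\in\mathbb B_{\delta_{\beta+i+1}}$ by (3). By (4),
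$$\liminf_i e_{\delta_{\beta+i}}(a_i)=\{\sigma:w_\zeta(\sigma)=\varepsilon\}.$$
The left side belongs to $V$ and the right side belongs to $\bar Z$. Hence this set belongs to $Z$. Lemma 8(b) now gives $\{i:a_i\in G\}\in U_\beta$, which says that $z_\beta(\zeta)=\varepsilon$.

So $\Phi(y)$ is the limit of a sequence in $H_n(f)$ of regular length $\kappa>\mu$. This proves Claim 2 and the proposition. ∎

**Proof of Theorem B.** For each $m$, start from $C(m,m)$ and apply Proposition 9 finitely many times to obtain $C(0,m)$.

Work in $M_0$, and let $f:\aleph_m\to D^\theta$. By $(*)$, each point $U\text{-}\lim_{i<\omega}f(\gamma_i)$ with $U\in\mathcal U_0$ is the limit of an $\omega$-sequence from $\operatorname{ran}f$. Hence $H_0(f)$ is contained in the radial closure of $\operatorname{ran}f$.

The infinite regular cardinals below $\theta=\aleph_{\omega+1}$ are exactly the $\aleph_m$. Lemma 1 therefore shows that $D^\theta$ is pseudoradial. Finally, $\theta<\mathfrak{pse}\le\mathfrak c\le\theta^+$, so $\mathfrak{pse}=\mathfrak c=\aleph_{\omega+2}$. ∎

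## 5. Questions

Two natural questions remain. Does the pseudoradiality of $D^{\omega_3}$ require large cardinals? Can $D^{\aleph_{\omega+2}}$ be pseudoradial? For the second, Lemma 1 would require handling sequences of length $\aleph_{\omega+1}$, which the construction above does not do.
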